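\documentclass[11pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\OO{{\mathcal O}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\I{\mathcal{I}}
\def\R{\mathcal{R}}
\def\PP{\mathcal{P}}
\def\eF{\varepsilon_F}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem*{introtheorem}{Theorem}
\newtheorem*{introcorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
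\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Frobenius positivity on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{\bf Introduction}

The purpose of this paper is to show that Frobenius--Seshadri constants need not be
rational, and that they can in fact be algebraic of any degree. This comes out of a
general formula on abelian varieties, where both these constants and the Frobenius
amplitude of a sheaf turn out to be invariants of the Fourier--Mukai transform.

Let $X$ be a smooth projective variety over an algebraically closed field of
characteristic $p>0$, let $L$ be an ample line bundle, and let $x\in X$. For $q=p^e$,
denote by $\I_x^{[q]}$ the ideal generated by the $q$-th powers of the functions
vanishing at $x$. Let $s_F(L^m;x)$ be the largest $e\geq 1$ for which
$$H^0(X,L^m)\longrightarrow H^0(X,L^m\otimes \OO_X/\I_x^{[p^e]})$$
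is surjective, or $0$ if there is none. Musta\c t\u a and Schwede \cite{ms} define the
\emph{Frobenius--Seshadri constant} by
$$\eF(L;x):=\sup_{m\geq 1}\frac{p^{s_F(L^m;x)}-1}{m}.$$
It serves as a substitute for vanishing theorems: if $\eF(L;x)>1$, then
$\omega_X\otimes L$ is generated at $x$. On a curve it is the degree of $L$, and at a
fixed point of a toric variety it is computed in \cite{ms} from the polytope of $L$.
These values are all rational. As for ordinary Seshadri constants, one is led to ask
whether this is always so. The answer is negative in every characteristic and in every
dimension at least $2$.

\begin{introtheorem}{\bf (Irrationality)}
Fix an algebraically closed field of characteristic $p>0$.
\newline\noindent
(i) For every $g\geq 2$ there are an abelian variety of dimension $g$ and an ample line
bundle $L$ on it such that $\eF(L;x)$ is algebraic of degree exactly $g$ over $\QQ$, for
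all $x$.
\newline\noindent
(ii) Every totally real number field $K\subset \RR$ is of the form $\QQ(\eF(L;x))$ for
some ample line bundle $L$ on an abelian variety.
\end{introtheorem}

\noindent
For instance, $(7+\sqrt5)/2$ occurs on an abelian surface in every characteristic
(Example \ref{surface}).

To compute $\eF$ we identify it with an invariant whose definition does not involve
Frobenius. Jiang and Pareschi \cite{jp} attach to a polarized abelian variety $(A,L)$ its
\emph{basepoint-freeness threshold} $\beta(L)$. This is the infimum of the rational
numbers $t>0$ for which the $\QQ$-twisted ideal sheaf $\I_0\tw{tL}$ satisfies the Index
Theorem with index $0$ (cf. \S3).

\begin{introtheorem}{\bf (Frobenius jets)}
Let $L$ be an ample line bundle on an abelian variety $A$ in characteristic $p$, and let
$x\in A$. The map $H^0(L^m)\to H^0(L^m\otimes\OO_A/\I_x^{[q]})$ is surjective if
$m>q\beta(L)$, and is not surjective if $0<m<q\beta(L)$. Consequently
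$$\eF(L;x)=\frac{1}{\beta(L)}.$$
\end{introtheorem}

\begin{introcorollary}
One always has $\eF(L;x)\geq 1$, with equality if and only if $|L|$ has a base point.
If $\eF(L;x)>r+2$, then $L$ satisfies the syzygy property $N_r$.
\end{introcorollary}

The irrational values are produced by the following estimate, which holds in any
characteristic, including zero. It determines the threshold on an open set of
polarizations around any polarization whose base locus is finite and non-empty.

\begin{introtheorem}{\bf (Thresholds and eigenvalues)}
Let $J$ be an ample line bundle on an abelian variety of dimension $g$, whose base locus
is non-empty of dimension $d$. There is $\delta>0$ with the following property. Let $L$
be ample, and let $\lambda_1\geq\dots\geq\lambda_g$ be the roots of the polynomial
$(L-tJ)^g$. If $\lambda_g>(1-\delta)\lambda_{d+1}$, then
$$\lambda_{d+1}\leq \frac1{\beta(L)}\leq\lambda_1 .$$
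\end{introtheorem}

The same methods apply to the other basic measure of Frobenius positivity. Write $F$ for
the absolute Frobenius. Following Arapura \cite{arapura}, the \emph{Frobenius amplitude}
$\phi(\E)$ of a coherent sheaf is the least $l\geq 0$ such that, for every vector bundle
$G$, one has $H^i(F^{e*}\E\otimes G)=0$ for $i>l$ and $e\gg0$. The sheaf is
\emph{$F$-ample} if $\phi(\E)=0$, and \emph{$F$-semipositive} if the
Castelnuovo--Mumford regularities of the $F^{e*}\E$ are bounded above.

\begin{introtheorem}{\bf (Frobenius amplitude)}
For a non-zero coherent sheaf $\E$ on an abelian variety $A$ in characteristic $p$,
$$\phi(\E)=\max\{\,i \mid H^i(A,\E\otimes\alpha)\neq0 \text{ for some }
\alpha\in\Pic^0(A)\,\}.$$
Moreover, $\E$ is $F$-semipositive if and only if it is a generic vanishing sheaf.
\end{introtheorem}

\begin{introcorollary}{\bf (Reduction modulo $p$)}
Let $A$ be an abelian variety over a number field, with an ample line bundle $L$ and a
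vector bundle $E$. The Frobenius--Seshadri constants of the reductions of $L$ converge to
$1/\beta(L)$ as the residue characteristic tends to infinity. The Frobenius amplitude of
the reduction of $E$ is the same for all but finitely many primes.
\end{introcorollary}

Several of the ingredients have a history. Everything rests on Mukai's equivalence and
its compatibility with isogenies \cite{mukai}; its interaction with Frobenius was used in
generic vanishing by Hacon and Patakfalvi \cite{hp}. That bounds on the supports of a
Fourier transform force vanishing for tensor products is due to Pareschi and Popa
\cite{pp1}, \cite{pp3}, and Lemma \ref{support} is a form of their argument. The calculus
of $\QQ$-twists, with the openness of the Index Theorem, comes from \cite{jp}, and the
relation between $\beta$ and syzygies is a theorem of Caucci \cite{caucci}. Thresholds of
abelian surfaces have been computed by Rojas \cite{rojas} and Ito \cite{ito}, and we
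claim nothing new about $\beta$ itself in dimension two. The use of round nef cones as a
source of irrational invariants goes back to Cutkosky (cf. \cite{cutkosky}). To our
knowledge, the formulas for $\eF$ and $\phi$, the estimate by eigenvalues in higher
dimension, and the irrationality of $\eF$ are new. We do not decide whether $\eF$ can be
transcendental, nor whether the last Corollary holds for arbitrary varieties.

Section 2 contains the vanishing results on which the rest depends. Frobenius jets are
treated in Section 3, and the irrational examples are constructed in Section 4. Section 5
concerns Frobenius amplitude, and Section 6 reduction modulo $p$.

\medskip
\noindent
\textbf{Background and notation.}
Throughout, $A$ is an abelian variety of dimension $g\geq1$ over an algebraically closed
field. The characteristic is arbitrary, except in statements involving Frobenius, where
it is $p>0$ and $q=p^e$. We write $\hat A$ for the dual abelian variety, $\PP$ for the
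normalized Poincar\'e bundle, and $\pi,\hat\pi$ for the projections of $A\times\hat A$.
By \cite{mukai} Theorem 2.2, the functor
$$\Phi=\Phi_A:={\bf R}\hat\pi_*(\PP\otimes\pi^*(-)):{\bf D}(A)\longrightarrow{\bf D}(\hat A)$$
is an equivalence of bounded derived categories of coherent sheaves, with inverse
\begin{equation}\label{inverse}
\Phi^{-1}={\bf R}\pi_*(\PP^{-1}\otimes\hat\pi^*(-))[g].
\end{equation}
We denote the cohomology sheaves of $\Phi(K)$ by $R^i\Phi(K)$. For an isogeny
$f:B\to A$ with dual $\hat f$, one has (\cite{mukai} (3.4))
\begin{equation}\label{exchange}
\Phi_B\circ f^*\cong\hat f_*\circ\Phi_A,\qquad \Phi_A\circ f_*\cong\hat f^*\circ\Phi_B.
\end{equation}
If $M$ is an ample line bundle on $\hat A$, with associated isogeny
$\varphi_M:\hat A\to A$, then $W_M:=\Phi^{-1}(M^{-1})$ is a vector bundle, and by Serre
duality and \cite{mukai} Proposition 3.11
\begin{equation}\label{semihom}
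\varphi_M^*W_M\cong H^0(M)^\vee\otimes M .
\end{equation}
A sheaf $\F$ is a \emph{generic vanishing sheaf}, or \emph{GV}, if
$\codim\Supp R^i\Phi(\F)\geq i$ for all $i$.

Given an ample class $H$, the \emph{eigenvalues} of $\xi\in N^1(A)_\QQ$ with respect to
$H$ are the roots of $(\xi-tH)^g$. They are real, and $\xi$ is ample if and only if they
are all positive. The class is \emph{nondegenerate} if none of them is zero. A
nondegenerate line bundle has exactly one non-zero cohomology group, whose degree, the
\emph{index}, is the number of negative eigenvalues (\cite{mumford} \S16).

\section{\bf Fourier amplitude, isogenies and indefinite twists}

\begin{definition}
The \emph{Fourier amplitude} of $K\in{\bf D}(A)$ is
$$a(K):=\sup\{\,i\mid R^i\Phi(K)\neq0\,\}.$$
\end{definition}

The derived fiber of $\Phi(K)$ at $\alpha$ is ${\bf R}\Gamma(A,K\otimes\alpha)$. Hence, by
Nakayama's lemma, $a(K)$ is also the largest $i$ such that $H^i(A,K\otimes\alpha)\neq0$
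for some $\alpha\in\Pic^0(A)$, and for this $i$ the set of such $\alpha$ is the support of
$R^i\Phi(K)$. For a sheaf, $a(\F)\leq0$ is the Index Theorem with index $0$. Clearly
$a(K[s])=a(K)-s$, and $a(K)\leq\max\{a(K'),a(K'')\}$ for an exact triangle
$K'\to K\to K''$.

\begin{lemma}\label{isogeny}
If $f:B\to A$ is an isogeny, then $a(f^*K)=a(K)$. In characteristic $p$ one also has
$a(F^{e*}K)=a(K)$.
\end{lemma}
\begin{proof}
The first assertion follows from (\ref{exchange}), since $\hat f$ is finite. For the
second, factor $F^e$ as the relative Frobenius $A\to A^{(q)}$ followed by the projection
$A^{(q)}\to A$. The former is an isogeny. The latter is an isomorphism of schemes lying
over an automorphism of the ground field, so it identifies the groups $\Pic^0$ and
preserves the vanishing of cohomology.
\end{proof}

For $\xi\in N^1(A)_\QQ$, choose an isogeny $f:B\to A$ and a line bundle $N$ on $B$ of
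class $f^*\xi$; a suitable multiplication map will do. We set
$$a(K\tw{\xi}):=a(f^*K\otimes N).$$
Two choices of $N$ differ by an element of $\Pic^0(B)$, and any two isogenies onto $A$
are dominated by a third. So this is well defined by Lemma \ref{isogeny}, and is unchanged
when $K$ and $\xi$ are both pulled back by an isogeny. Since $f^*$ is surjective on
$\Pic^0$, the projection formula gives
\begin{equation}\label{push}
a(K\tw\xi)=a(K\otimes f_*N).
\end{equation}
Finally $f^*F^{e*}K\otimes N^q\cong F^{e*}(f^*K\otimes N)$, whence the scaling rule
\begin{equation}\label{scaling}
a\big((F^{e*}K)\tw{q\xi}\big)=a(K\tw\xi).
\end{equation}

The main result of this section says that each extra unit of codimension in the supports
of the Fourier transform pays for one negative eigenvalue in a small twist. For a sheaf
and $c=1$, the hypothesis is $M$-regularity in the sense of \cite{pp1}.

\begin{theorem}\label{indefinite}
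Let $K\in{\bf D}(A)$ and $c\geq0$ satisfy
$$\dim\Supp R^i\Phi(K)\leq g-i-c$$
for all $i>0$ with $R^i\Phi(K)\neq 0$, and let $H$ be ample. Then there is a rational
$\delta>0$ such that $a(K\tw\eta)\leq0$ for every nondegenerate $\eta\in N^1(A)_\QQ$ of
index at most $c$ for which $\eta+\delta H$ is ample.
\end{theorem}

The proof combines two estimates. The first is good for transforms with small support.

\begin{lemma}\label{support}
Let $\R\neq 0$ be a coherent sheaf on $\hat A$ and $W$ a vector bundle on $A$. Then
$$a(\Phi^{-1}(\R)\otimes W)\leq a(W)+\dim\Supp\R-g.$$
The same holds with the tensor product by $W$ replaced by a twist $\tw\eta$, and $a(W)$ by
$a(\OO_A\tw\eta)$.
\end{lemma}
\begin{proof}
For $\alpha\in\Pic^0(A)$, formula (\ref{inverse}) and the projection formula give
$${\bf R}\Gamma(A,\Phi^{-1}(\R)\otimes W\otimes\alpha)\cong
{\bf R}\Gamma\big(\hat A,\R\otimes^{\bf L}(-1)^*\Phi(W\otimes\alpha)\big)[g].$$
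The derived tensor product on the right has cohomology sheaves in degrees at most
$a(W)$, all supported in $\Supp\R$. Its hypercohomology therefore vanishes in degrees
above $a(W)+\dim\Supp\R$. The last assertion follows from (\ref{push}).
\end{proof}

By truncating $\Phi(K)$, we see that every $K$ is an iterated extension of the objects
\begin{equation}\label{pieces}
K_i[-i],\qquad K_i:=\Phi^{-1}(R^i\Phi(K)).
\end{equation}

\begin{corollary}\label{tensor}
Let $K\in{\bf D}(A)$, let $W$ be a vector bundle, and let $\xi,\eta\in N^1(A)_\QQ$ with
$\eta$ ample.
\newline\noindent
(i) $a(K\otimes W)\leq a(K)+a(W)$.
\newline\noindent
(ii) $a(K\tw{\xi+\eta})\leq a(K\tw\xi)$.
\newline\noindent
(iii) If $\F$ is a GV sheaf, then $a(\F\tw\eta)\leq0$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{support} to the objects (\ref{pieces}). This gives (i), since the
supports have dimension at most $g$, and (iii), since $a(\OO_A\tw\eta)=0$. For (ii), pull
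back by an isogeny making $\xi$ and $\eta$ integral, and use (i).
\end{proof}

The second estimate ignores the supports, but limits the negativity of the twist.

\begin{lemma}\label{open}
Let $K\in{\bf D}(A)$ and let $H$ be ample. There is a rational $\delta>0$ such that
$a(K\tw\eta)\leq a(K)$ whenever $\eta+\delta H$ is ample.
\end{lemma}
\begin{proof}
By (\ref{pieces}) we may assume that $K=\Phi^{-1}(\R)$ for a non-zero sheaf $\R$, so that
$a(K)=0$. Choose an exact sequence
$$0\longrightarrow\R'\longrightarrow E_{g-1}\longrightarrow\cdots\longrightarrow
E_0\longrightarrow\R\longrightarrow0$$
in which $E_s$ is a direct sum of copies of $M_s^{-1}$, with $M_s$ ample on $\hat A$.
Then $K$ is an iterated extension of copies of the $W_{M_s}[s]$ and of
$\Phi^{-1}(\R')[g]$. Since $a(\OO_A\tw\eta)\leq g$, Lemma \ref{support} shows that the
last object has amplitude at most $0$ after any twist. For the others, (\ref{semihom})
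gives
$$a(W_{M_s}\tw\eta)=a\big(\OO_{\hat A}\tw{M_s+\varphi_{M_s}^*\eta}\big).$$
Take $\delta$ so small that all the classes $M_s-\delta\varphi_{M_s}^*H$ are ample. If
$\eta+\delta H$ is ample, then so is $M_s+\varphi_{M_s}^*\eta$, and the right hand side
is $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{indefinite}]
It is enough to treat each non-zero object (\ref{pieces}). For those with $i\leq0$,
Lemma \ref{open} provides $\delta$ such that $a(K_i[-i]\tw\eta)\leq i\leq0$. For $i>0$,
note that $a(\OO_A\tw\eta)$ is the index of $\eta$. Lemma \ref{support} then gives
$$a(K_i[-i]\tw\eta)\leq i+c+(g-i-c)-g=0.\qedhere$$
\end{proof}

\section{\bf Frobenius jets and the basepoint-freeness threshold}

Let $L$ be an ample line bundle on $A$, and let $\I$ be the ideal of a non-empty finite
subscheme.

\begin{definition}
The \emph{threshold} of $\I$ with respect to $L$ is
$$\beta(\I,L):=\inf\{\,t\in\QQ_{>0}\mid a(\I\tw{tL})\leq0\,\}.$$
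By translation, $\beta(\I_x,L)$ does not depend on the point $x$. We denote it by
$\beta(L)$.
\end{definition}

The threshold is finite by Serre vanishing for the morphism $\hat\pi$, and
$a(\I\tw{tL})\leq0$ for all rational $t>\beta(\I,L)$ by Corollary \ref{tensor}(ii). If $N$
is any ample line bundle, then
\begin{equation}\label{onlyH1}
H^i(\I\otimes N)=0 \text{ for } i\geq2,\qquad
H^1(\I\otimes N)={\rm Coker}\big(H^0(N)\to H^0(N\otimes\OO_A/\I)\big).
\end{equation}
Thus $\I\otimes N$ is GV as soon as $H^1(\I\otimes N\otimes\alpha)=0$ for a single
$\alpha\in\Pic^0(A)$. Together with Corollary \ref{tensor}(iii), this shows that our
definition agrees with that of \cite{jp}, which uses the vanishing of $H^1$ for general
$\alpha$. Note also that $0$ is a base point of $t_x^*L=L\otimes\varphi_L(x)$ if and only
if $x\in\Bs|L|$. Hence
\begin{equation}\label{baselocus}
\Supp R^1\Phi(\I_0\otimes L)=\varphi_L(\Bs|L|).
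\end{equation}

\begin{theorem}\label{jets}
In characteristic $p$, consider for $m\geq1$ and $q=p^e$ the restriction map
$$\rho_{m,q}:H^0(A,L^m)\longrightarrow H^0(A,L^m\otimes\OO_A/\I^{[q]}).$$
It is surjective if $m>q\beta(\I,L)$. Conversely, if it is surjective, then
$m\geq q\beta(\I,L)$. In particular $\eF(L;x)=1/\beta(L)$ for every $x\in A$.
\end{theorem}
\begin{proof}
Since $A$ is smooth, Frobenius is flat and $\I^{[q]}=F^{e*}\I$. By (\ref{scaling}),
\begin{equation}\label{jetscaling}
a(\I^{[q]}\tw{tL})=a\big(\I\tw{\tfrac tq L}\big)\quad\text{for all } t\in\QQ.
\end{equation}
If $m>q\beta(\I,L)$, this is at most $0$ for $t=m$, and $\rho_{m,q}$ is surjective by
(\ref{onlyH1}).

Suppose conversely that $\rho_{m,q}$ is surjective. As observed above,
$\I^{[q]}\otimes L^m$ is then GV. By Corollary \ref{tensor}(iii), the left hand side of
(\ref{jetscaling}) is at most $0$ for every $t>m$. Therefore $\beta(\I,L)\leq m/q$.

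Now take $\I=\I_x$, and put $m_e=\lfloor q\beta(L)\rfloor+1$. The surjectivity of
$\rho_{m_e,q}$ gives $m_e^g\,h^0(L)\geq q^g$ for all $e$, so $\beta(L)>0$. It also gives
$s_F(L^{m_e};x)\geq e$, and hence
$$\eF(L;x)\geq\lim_{e\to\infty}\frac{q-1}{m_e}=\frac1{\beta(L)}.$$
On the other hand, the converse statement shows that $p^{s_F(L^m;x)}-1\leq m/\beta(L)$ for
all $m$.
\end{proof}

From now on we write $\eF(L)$ for this common value.

\begin{corollary}\label{syzygies}
(i) One has $\eF(L)\geq1$, with equality if and only if $|L|$ has a base point.
\newline\noindent
(ii) If $r\geq0$ and $\eF(L)>r+2$, then $L$ satisfies $N_r$.
\end{corollary}
\begin{proof}
Since $h^0(L)>0$, (\ref{baselocus}) shows that $\I_0\otimes L$ is GV, so $\beta(L)\leq1$.
By Lemma \ref{open} and Corollary \ref{tensor}(ii), we have $\beta(L)<1$ if and only if
$a(\I_0\otimes L)\leq0$. By (\ref{baselocus}) again, this means that $\Bs|L|$ is empty.
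Part (ii) follows from the main theorem of \cite{caucci}: in any characteristic, $L$
satisfies $N_r$ if $\beta(L)<1/(r+2)$.
\end{proof}

\begin{remark}
Taking $\I=\I_x^{\ell+1}$, Theorem \ref{jets} expresses in the same way the higher
Frobenius--Seshadri constants of Murayama \cite{murayama} in terms of thresholds.
\end{remark}

\begin{example}\label{surface}
Let $E$ be an elliptic curve with a point $\tau$ of order $2$; in characteristic $2$ this
means that $E$ is ordinary. On $B=E\times E$ let $\Theta=\{x_1=0\}+\{x_2=0\}$, and let
$\Theta'$ be its translate by $(\tau,\tau)$. These divisors meet transversally in
$Z=\{(0,\tau),(\tau,0)\}$, which is a fiber of the \'etale isogeny
$f:B\to A=B/\langle(\tau,\tau)\rangle$. We have the Koszul resolution
\begin{equation}\label{koszul}
0\longrightarrow\OO_B(-\Theta-\Theta')\longrightarrow\OO_B(-\Theta)\oplus\OO_B(-\Theta')
\longrightarrow\I_Z\longrightarrow0 .
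\end{equation}
Put $D=2\{x_1=0\}+3\{x_2=0\}+\{x_1+x_2=0\}$, and let $L=\OO_A(f_*D)$, so that
$f^*L\equiv2D$. From $\Theta^2=2$, $D\cdot\Theta=7$ and $D^2=22$ we find that the
eigenvalues of $f^*L$ with respect to $\Theta$ are $\lambda_\pm=7\pm\sqrt5$. Note that
$\lambda_+<2\lambda_-$.

If $t>2/\lambda_+$ is rational, then $tf^*L-\Theta$ is ample, and $tf^*L-2\Theta$ is
nondegenerate of index at most $1$. So (\ref{koszul}) gives $a(\I_Z\tw{tf^*L})\leq0$.
If $t<2/\lambda_+$, then $2\Theta-tf^*L$ is ample. Since
$H^1(\I_Z(\Theta+\Theta'))\cong H^2(\OO_B)\neq0$, Corollary \ref{tensor}(ii) gives
$a(\I_Z\tw{tf^*L})\geq1$. Thus $\beta(L)=2/\lambda_+$, and in characteristic $p$
$$\eF(L)=\frac{7+\sqrt5}{2}.$$
\end{example}

\section{\bf Frobenius--Seshadri constants of arbitrary degree}

In higher dimension, Theorem \ref{indefinite} takes the place of the resolution
(\ref{koszul}).

\begin{theorem}\label{eigen}
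Let $J$ be an ample line bundle on $A$ such that $\Bs|J|$ is non-empty of dimension $d$.
There is $\delta>0$ such that, for every ample $L$ whose eigenvalues
$\lambda_1\geq\dots\geq\lambda_g$ with respect to $J$ satisfy
$\lambda_g>(1-\delta)\lambda_{d+1}$, one has
$$\lambda_{d+1}\leq\frac1{\beta(L)}\leq\lambda_1.$$
In particular $\beta(L)=1/\lambda_1$ for such $L$ if $d=0$.
\end{theorem}
\begin{proof}
Let $\F=\I_0\otimes J$. By (\ref{onlyH1}) and (\ref{baselocus}), $R^i\Phi(\F)=0$ for
$i\geq2$, while $R^1\Phi(\F)$ is non-zero with support of dimension $d$.

If $t<1/\lambda_1$ is a positive rational number, then $J-tL$ is ample. By Corollary
\ref{tensor}(ii) we get $a(\I_0\tw{tL})\geq a(\F)=1$. Hence $\beta(L)\geq1/\lambda_1$.

For the other inequality, let $\delta$ be given by Theorem \ref{indefinite} for $K=\F$,
$H=J$ and $c=g-1-d$. Let $t>1/\lambda_{d+1}$ be rational and different from all the
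$1/\lambda_i$. The class $\eta=tL-J$ has eigenvalues $t\lambda_i-1$. None is zero and the
first $d+1$ are positive, so $\eta$ is nondegenerate of index at most $c$. The smallest
one exceeds $\lambda_g/\lambda_{d+1}-1>-\delta$, so $\eta+\delta J$ is ample. Therefore
$$a(\I_0\tw{tL})=a(\F\tw\eta)\leq0,$$
and $\beta(L)\leq1/\lambda_{d+1}$.
\end{proof}

To apply this we need a finite base locus on an abelian variety with a large
N\'eron--Severi group. We use polarizations of type $(1,2,\dots,2)$, whose base points
were studied by Nagaraj and Ramanan \cite{nr}. The following direct construction works in
every characteristic.

\begin{lemma}\label{finitebase}
Let $E$ be an elliptic curve with a point $\tau$ of order $2$, and let
$\Theta=\sum_i\{x_i=0\}$ on $B=E^g$. There is an isogeny $f:A\to B$ such that the base
locus of $J=f^*\OO_B(\Theta)$ is finite and non-empty.
\end{lemma}
\begin{proof}
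For $I\subset\{1,\dots,g\}$ put
$$\Theta_I=\sum_{i\in I}\{x_i=\tau\}+\sum_{i\notin I}\{x_i=0\},\qquad
P_I=\OO_B(\Theta_I-\Theta).$$
The $P_I$ with $|I|$ even form a finite subgroup $S\subset\hat B$, which we give its
reduced structure. Let $f:A\to B$ be the dual of the isogeny $\hat B\to\hat B/S$. By
(\ref{exchange}) we have $\Phi_B(f_*\OO_A)\cong\OO_S[-g]$, so
$$f_*\OO_A\cong\bigoplus_{|I|\text{ even}}P_I,\qquad
H^0(A,J)\cong\bigoplus_{|I|\text{ even}}H^0(B,\OO_B(\Theta_I)).$$
Each summand on the right is one-dimensional. The inclusion $P_I\to f_*\OO_A$ is adjoint
to an isomorphism $f^*P_I\cong\OO_A$, so the corresponding section of $J$ has divisor
$f^*\Theta_I$. Hence $\Bs|J|$ is the inverse image of
$\bigcap_{|I|\text{ even}}\Theta_I$.

Now $x\notin\Theta_I$ if and only if $I$ contains every $i$ with $x_i=0$ and no $i$ with
$x_i=\tau$. If some coordinate of $x$ is different from $0$ and $\tau$, such an $I$ can be
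chosen of either parity. Otherwise the only choice is $I=\{i\mid x_i=0\}$. So the
intersection consists of the points of $\{0,\tau\}^g$ with an odd number of zero
coordinates.
\end{proof}

\begin{proposition}\label{matrix}
Let $T$ be a rational symmetric $g\times g$ matrix with largest eigenvalue $\mu$. On the
abelian variety $A$ of Lemma \ref{finitebase} there is an ample line bundle $L$ with
$1/\beta(L)=u+v\mu$, for some positive rational numbers $u$ and $v$.
\end{proposition}
\begin{proof}
For $w\in\ZZ^g$ let $h_w:B\to E$ be the map $x\mapsto\sum w_ix_i$. By the theorem of the
cube, the class of $h_w^*\OO_E(0)$ is a quadratic function of $w$. So there is a linear
map $U\mapsto\xi_U$ from rational symmetric matrices to $N^1(B)_\QQ$ which sends
$ww^{\rm t}$ to this class. It sends the identity matrix ${\bf 1}$ to $\Theta$.
Diagonalizing the quadratic form $U$ over $\QQ$ and pulling back by the corresponding
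isogeny, one finds $(\xi_U)^g=g!\det U$. Consequently the eigenvalues of $f^*\xi_U$ with
respect to $J$ are those of the matrix $U$.

Take $U=u{\bf 1}+vT$, with $v/u$ small and with $u,v$ scaled so that $f^*\xi_U$ is the
class of a line bundle $L$. Then $L$ is ample and satisfies the hypothesis of Theorem
\ref{eigen}, with $d=0$ and $\lambda_1=u+v\mu$.
\end{proof}

\begin{theorem}\label{degree}
Over any algebraically closed field the following hold.
\newline\noindent
(i) For every $g\geq2$ there is a polarized abelian variety $(A,L)$ of dimension $g$ such
that $\beta(L)$ is algebraic of degree $g$.
\newline\noindent
(ii) Every totally real number field $K\subset\RR$ equals $\QQ(\beta(L))$ for some
polarized abelian variety $(A,L)$ of dimension $4[K:\QQ]$.
\newline\noindent
In positive characteristic the same statements hold for $\eF(L)$.
\end{theorem}
\begin{proof}
By Proposition \ref{matrix} and Theorem \ref{jets}, we only have to find suitable matrices
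$T$.

(i) The characteristic polynomial of the generic symmetric $g\times g$ matrix is
irreducible, because the generic symmetric determinant is. By Hilbert's irreducibility
theorem, some rational symmetric matrix has irreducible characteristic polynomial. Its
largest eigenvalue has degree $g$.

(ii) Let $n=[K:\QQ]$. As $K$ is dense in $K\otimes\RR=\RR^n$, there is a positive
$\theta\in K$ which is strictly larger than its images under the other $n-1$ embeddings.
In particular $K=\QQ(\theta)$. The form ${\rm Tr}(xy)$ on $K$ is positive definite. It can
be diagonalized, and every positive rational number is a sum of four rational squares, so
$K$ embeds isometrically in the standard space $\QQ^{4n}$. Let $T$ be multiplication by
$\theta$ on $K$, and zero on $K^\perp$. Then $T$ is symmetric, with largest eigenvalue
$\theta$.
\end{proof}

\section{\bf Frobenius amplitude and generic vanishing}

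In this section the characteristic is $p>0$, and $H$ is a very ample line bundle on $A$.
The definitions of Arapura involve a fixed test bundle, whereas the Fourier amplitude
involves all of $\Pic^0(A)$. The following lemma passes from one to the other.

\begin{lemma}\label{test}
There are positive integers $n_0,\dots,n_g$ with the following property. If $\G$ is a
non-zero coherent sheaf with $a(\G)=l$, then $H^{l+s}(\G\otimes H^{-n_s})\neq0$ for some
$s\in\{0,\dots,g\}$.
\end{lemma}
\begin{proof}
Let $M$ be ample on $\hat A$. Resolve $\PP$ by direct sums of the line bundles
$(H\boxtimes M)^{-n_s}$, for $s=0,\dots,g$. All the kernels are locally free, so restriction
to $A\times\{\alpha\}$ gives an exact sequence of vector bundles
$$0\longrightarrow N_\alpha\longrightarrow(H^{-n_g})^{\oplus r_g}\longrightarrow\cdots
\longrightarrow(H^{-n_0})^{\oplus r_0}\longrightarrow\alpha\longrightarrow0 .$$
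It stays exact after tensoring with $\G$. If all the groups in the statement vanished,
then $H^l(\G\otimes\alpha)$ would inject into $H^{l+g+1}(\G\otimes N_\alpha)=0$ for every
$\alpha$, contrary to $a(\G)=l$.
\end{proof}

\begin{theorem}\label{amplitude}
For every non-zero coherent sheaf $\E$ on $A$ one has $\phi(\E)=a(\E)$. In particular,
$\E$ is $F$-ample if and only if it satisfies the Index Theorem with index $0$.
\end{theorem}
\begin{proof}
Let $G$ be a vector bundle, and choose $n$ with $a(G\otimes H^n)\leq0$. Corollary
\ref{tensor}(i) and (\ref{scaling}) give
$$a(F^{e*}\E\otimes G)\leq a(F^{e*}\E\otimes H^{-n})=a\big(\E\tw{-\tfrac nqH}\big).$$
For $e\gg0$ the right hand side is at most $a(\E)$, by Lemma \ref{open}. Hence
$\phi(\E)\leq a(\E)$.

Conversely, $a(F^{e*}\E)=a(\E)$ for all $e$ by Lemma \ref{isogeny}. Let
$G=\bigoplus_sH^{-n_s}$. By Lemma \ref{test}, for every $e$ the sheaf $F^{e*}\E\otimes G$
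has non-zero cohomology in some degree at least $a(\E)$. Hence $\phi(\E)\geq a(\E)$.
\end{proof}

For semipositivity we use the criterion of Hacon \cite{hacon} and Pareschi--Popa
(\cite{ppgv} Theorem A), which holds in any characteristic: a sheaf $\E$ is GV if and only
if $H^i(\E\otimes W_M)=0$ for all $i>0$ and all sufficiently ample $M$ on $\hat A$.

\begin{theorem}\label{semipositive}
A coherent sheaf $\E$ on $A$ is $F$-semipositive if and only if it is GV. In that case all
the sheaves $F^{e*}\E$ are $(g+1)$-regular with respect to $H$.
\end{theorem}
\begin{proof}
If $\E$ is GV, then (\ref{scaling}) and Corollary \ref{tensor}(iii) give
$a(F^{e*}\E\otimes H^m)\leq0$ for all $m\geq1$. So $F^{e*}\E$ is $(g+1)$-regular.

Suppose conversely that all the $F^{e*}\E$ are $r$-regular, with $r\geq 0$, and put
$n=r+\max_sn_s$. The sheaves $F^{e*}\E\otimes H^{n-n_s}$ have no higher cohomology, so
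Lemma \ref{test} gives
$$a\big(\E\tw{\tfrac nqH}\big)=a(F^{e*}\E\otimes H^n)\leq0\quad\text{for all } e.$$
Letting $e$ grow and using Corollary \ref{tensor}(ii), we get $a(\E\tw\xi)\leq0$ for every
ample $\xi\in N^1(A)_\QQ$. Given an ample $M$ on $\hat A$, take for $\xi$ the class with
$\varphi_M^*\xi\equiv M$. By (\ref{semihom}) and Lemma \ref{isogeny},
$$a(\E\otimes W_M)=a(\varphi_M^*\E\otimes M)=a(\E\tw\xi)\leq0,$$
so $\E$ is GV.
\end{proof}

\section{\bf Reduction modulo $p$}

The invariants $\beta$ and $a$ make sense in characteristic zero, and behave well in
families. This determines the behavior of $\eF$ and $\phi$ under reduction.

Let $R\subset\CC$ be a finitely generated ring and $\mathcal A\to\Spec R$ an abelian
scheme, with a relatively ample line bundle $L$ and a non-zero vector bundle $E$. For a
closed point $s\in\Spec R$, a subscript $s$ denotes restriction to the geometric fiber.

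\begin{theorem}\label{reduction}
(i) For every closed point $s$ one has $\eF(L_s)\leq1/\beta(L_\CC)$. For every
$\epsilon>0$ there is a dense open subset of $\Spec R$ at whose closed points
$\eF(L_s)>1/\beta(L_\CC)-\epsilon$.
\newline\noindent
(ii) There is a dense open subset of $\Spec R$ at whose closed points
$\phi(E_s)=a(E_\CC)$.
\end{theorem}
\begin{proof}
We keep the notation $\PP,\pi,\hat\pi$ for $\mathcal A\times_R\hat{\mathcal A}$.

(i) Let $t=u/b$, with $u$ and $b$ positive integers. Under multiplication by $b$, the
origin pulls back to the finite flat subscheme $\mathcal A[b]$, and $tL$ to the class of
$L^{ub}$. Consider the map of vector bundles on $\hat{\mathcal A}$
$$\hat\pi_*(\pi^*L^{ub}\otimes\PP)\longrightarrow
\hat\pi_*\big(\pi^*(L^{ub}\otimes\OO_{\mathcal A[b]})\otimes\PP\big),$$
whose formation commutes with base change. By (\ref{onlyH1}), the condition
$a(\I_0\tw{tL})\leq0$ holds on a geometric fiber if and only if this map is surjective on
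the corresponding fiber of $\hat{\mathcal A}$. As $\hat{\mathcal A}$ is proper over $R$,
the condition defines an open subset of $\Spec R$.

If this open set contains $s$, then it contains the generic point. So
$\beta(L_\CC)\leq\beta(L_s)$. If $t>\beta(L_\CC)$, then the open set is dense, and
$\beta(L_s)\leq t$ on it. Now apply Theorem \ref{jets}.

(ii) After shrinking $\Spec R$, the sheaves $R^i\hat\pi_*(\pi^*E\otimes\PP)$ are flat over
$R$ and commute with base change, and each of them is either zero or non-zero on every
fiber. Then $a(E_s)=a(E_\CC)$, and Theorem \ref{amplitude} applies.
\end{proof}

When $R$ is a localization of a ring of integers, a dense open set omits only finitely many
primes, and we obtain the last Corollary of the Introduction.

\begin{remark}
In characteristic zero, Frobenius amplitude is defined in \cite{arapura} by reduction
modulo $p$. Theorem \ref{reduction}(ii) describes it on complex abelian varieties without
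leaving characteristic zero. For example, a Nakano positive bundle $E$ on a complex abelian
variety is $F$-ample: every $E\otimes\alpha$ is again Nakano positive, so $a(E)=0$ by
Nakano's vanishing theorem.
\end{remark}

\end{document}
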